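\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\hS}{\widehat{S}}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\begin{document}

{\bfseries 2020MSC} 20D20, 20D06

\begin{center}
{\bfseries A direct proof of the existence criterion for Hall subgroups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{small}
{\bfseries Abstract.} Revin and Vdovin proved that if a finite group has a $\pi$-Hall subgroup, then so does the group of automorphisms it induces on each composition factor. We prove this without the classification of Hall subgroups of simple groups and without counting their conjugacy classes.
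\end{small}

\section{Introduction}

Throughout, $\pi$ is a set of primes and $\pi'$ is its complement. A positive integer is a $\pi$-number if all its prime divisors lie in $\pi$, and a finite group is a $\pi$-group if its order is a $\pi$-number. A {\em $\pi$-Hall subgroup} is a $\pi$-subgroup whose index is a $\pi'$-number. As in \cite{Hall}, we write $G\in E_\pi$ when $G$ has such a subgroup. For a section $A/B$ of $G$, the group $N_G(A/B)=N_G(A)\cap N_G(B)$ acts on $A/B$ by conjugation, and $\Aut_G(A/B)$ denotes its image in $\Aut(A/B)$.

Gross \cite[Theorem~3.5]{GrossEx} showed that $G\in E_\pi$ whenever $\Aut_G(A/B)\in E_\pi$ for all factors $A/B$ of a composition series refining a chief series. Revin and Vdovin \cite[Theorem~4]{RVCrit} turned this into a criterion by proving the converse, which is the subject of this note.

\begin{thm}\label{Main}
Let $G$ be a finite group with a composition series $1=G_0<G_1<\ldots<G_n=G$. If $G\in E_\pi$, then $\Aut_G(G_i/G_{i-1})\in E_\pi$ for every $i$.
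\end{thm}

For $2\notin\pi$ this follows at once from another theorem of Gross, the conjugacy of Hall subgroups of odd order \cite{GrossConj}. The difficulty is the case $2\in\pi$. There the argument of \cite{RVCrit} needs three facts about a simple group $S\in E_\pi$: it has $1$, $2$, $3$, $4$ or $9$ classes of $\pi$-Hall subgroups \cite[Theorem~1.1]{RVNumber}; some class is $\Aut(S)$-invariant if there are $9$ \cite[Lemma~8.2]{RVNumber}; and some class is $\Aut(S)$-invariant if $3\notin\pi$ \cite[Corollary~5.3]{RVContemp}. The deduction from these facts is brief, but they come from the classification of Hall subgroups of simple groups, which fills a long series of papers. The last paper of the series, \cite{RVNumber}, starts from the list of maximal subgroups of odd index due to Liebeck and Saxl \cite{LS} and Kantor \cite{Kantor}, and determines the Hall subgroups inside them. The later Frattini argument for Hall subgroups \cite{RVFrattini} is itself derived from Theorem~\ref{Main} and the class numbers.

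We pass from the list of maximal subgroups of odd index straight to Theorem~\ref{Main}. When $2\in\pi$, no result on Hall subgroups of simple groups is quoted. What makes this possible is the following statement, which involves only one Hall subgroup and so lends itself to induction. Put $\tau=\pi\cap\{2\}$. Thus a $\tau$-Hall subgroup is a Sylow $2$-subgroup if $2\in\pi$, and is trivial otherwise.

\begin{thm}\label{Sylow}
Let $A$ be a normal subgroup and $P$ a $\tau$-Hall subgroup of a finite group $G$. Then $G\in E_\pi$ if and only if $G/A\in E_\pi$ and $P$ normalizes a $\pi$-Hall subgroup of $A$.
\end{thm}

In a minimal counterexample $A$ is simple. If $P$ normalizes the Hall subgroup $H$ of $A$, we place $HP$ in a maximal subgroup $M$ of $AP$. With a few exceptions the $A$-class of $M\cap A$ is $G$-invariant, and induction applies to $N_G(M\cap A)$. So there is no need to find $H$.

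Theorem~\ref{Sylow} also gives the two applications made in \cite{RVCrit}.

\begin{cor}\label{Cor}
The class $E_\pi$ is a formation. If $G\in E_\pi$ and $A\unlhd G$, then each $\pi$-Hall subgroup of $G/A$ has the form $KA/A$ with $K$ a $\pi$-Hall subgroup of $G$.
\end{cor}

The special role of the prime $2$ is foreseen in a note in \cite[Section~3]{RVCrit}. It says, with the proof omitted, that by the classification of Hall subgroups the failure of $E_\pi$ in an almost simple group with an $E_\pi$-socle is detected by a $2$-element. Our reduction to almost simple groups is the usual one (see \cite{GrossEx,RVFrattini}), and the use of Sylow's theorem to deduce Theorem~\ref{Main} is taken from \cite{RVCrit}. Like the original proof, ours depends on the classification of finite simple groups, and on \cite{GrossConj} when $2\notin\pi$.

\section{Notation and preliminary results}

Groups are finite, apart from algebraic groups, which are printed in bold. The $r$-part of an integer $n$ is $n_r$. For $H\leq A\unlhd G$ we write $H^A$ for the class of $A$-conjugates of $H$. Its stabilizer in $G$ is $AN_G(H)$. The first lemma is standard.

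\begin{lem}\label{Basic}
Let $A\unlhd G$.
\begin{itemize}
\item[{\em (a)}] If $K$ is a $\pi$-Hall subgroup of $G$, then $K\cap A$ and $KA/A$ are $\pi$-Hall subgroups of $A$ and $G/A$.
\item[{\em (b)}] Suppose that $G/A$ is a $\pi$-group. Then $G\in E_\pi$ if and only if $H^A$ is $G$-invariant for some $\pi$-Hall subgroup $H$ of $A$.
\end{itemize}
\end{lem}

\noindent{\bfseries Proof.} Part (a) holds because $|G:K|=|G:KA|\,|A:K\cap A|$. In (b), a $\pi$-Hall subgroup $K$ of $G$ satisfies $G=AK$ and normalizes $K\cap A$. Conversely, let $G=AN_G(H)$. Then $N_A(H)/H$ is a normal $\pi'$-Hall subgroup of $N_G(H)/H$. It has a complement $K/H$ by the Schur--Zassenhaus theorem, and $K$ is a $\pi$-Hall subgroup of $G$ since $|K|=|H|\,|G:A|$.\qed

\begin{lem}[{\cite[Theorem~A]{GrossConj}}]\label{Odd}
If $2\notin\pi$, then any two $\pi$-Hall subgroups of a group are conjugate.
\end{lem}

Let $S$ be a non-abelian simple group. Then $\Out(S)$ is solvable. If it is not a $2$-group, then $S$ is of Lie type over a field $\mathbb{F}_q$ of characteristic $p$, that is, $S=O^{p'}(\bG^F)$ for a simple algebraic group $\bG$ of adjoint type and a Steinberg endomorphism $F$. For such $S$ we use the following facts from \cite[Sections~2.1, 2.2 and Theorem~2.5.12]{GLS}.

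We take $F$ in standard form with respect to a maximal torus $\bT_0$. It then commutes with the endomorphism $\sigma:x_\alpha(t)\mapsto x_\alpha(t^p)$. Put $\hS=\bG^F$. Then $\hS=S\bT^F$ for each $F$-stable maximal torus $\bT$. We have $\Aut(S)=\hS\rtimes\Gamma$, where $\Gamma$ is generated by the standard field and graph automorphisms, and $\sigma$ generates a central subgroup $\Phi$ of $\Gamma$. The index $|\Gamma:\Phi|$ is $6$ if $S=\POm_8^+(q)$, and is at most $2$ otherwise. The group $\hS/S$ is cyclic, or is a four-group centralized by $\Phi$. It is a $2$-group unless $S$ is $\PSL_n^\varepsilon(q)$ with $n\geq3$ or $E_6^\varepsilon(q)$, where $\varepsilon=1$ denotes the untwisted group and $\varepsilon=-1$ the twisted one.

It follows that the odd parts of $\hS/S$ and of $\Phi$ generate a normal $2$-complement of $\hS\Phi/S$. We denote it by $J/S$. Then $J\unlhd\Aut(S)$, and
\begin{equation}\label{Index}
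|\Aut(S):J|\ \text{ is }\ 3\cdot 2^a\ \text{ if }S=\POm_8^+(q),\ \text{ and is }\ 2^a\ \text{ otherwise},
\end{equation}
for some $a\geq0$.

Here is the theorem of Liebeck, Saxl and Kantor \cite{LS,Kantor} in the condensed form that we need. As in those papers, $\PSL_4^\varepsilon(q)$ and $\PSp_4(q)$ are regarded as orthogonal groups.

\begin{lem}\label{LSK}
Let $S$ be a simple group of Lie type over $\mathbb{F}_q$, and let $S\leq X\leq\Aut(S)$ with $X/S$ a $2$-group. Let $M$ be a maximal subgroup of odd index in $X$, and put $L=M\cap S$. If $q$ is even, then $L$ is parabolic. If $q$ is odd, then one of the following holds up to conjugacy in $\Aut(S)$.
\begin{itemize}
\item[{\em (a)}] $S$ is exceptional and $L=N_S(\bR)$, where $\bR$ is an $F$-stable subgroup of $\bG$ that is parabolic, or connected reductive of maximal rank.
\item[{\em (b)}] $S$ is classical and $L$ is the stabilizer of a set $\mathcal{V}$ of subspaces of the natural module $V$. In the linear case $\mathcal{V}$ is a single subspace, a nested pair or a direct decomposition. In the other cases it is a single nondegenerate subspace or an orthogonal decomposition into isometric subspaces.
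\item[{\em (c)}] $L=C_S(\varphi)$ for some $\varphi\in\Phi$ of odd prime order.
\item[{\em (d)}] $S=\PSL_2(q)$ and $L$ is dihedral, $\Alt_4$, $\Sym_4$, $\Alt_5$ or $\PGL_2(q^{1/2})$.
\item[{\em (e)}] $q$ is prime, and $S=\Omega_7(q)$, or $S=G_2(q)$, or $(S,L)=(\POm_8^+(q),\Omega_8^+(2))$.
\item[{\em (f)}] $S=\PSU_3(5)$ and $L\simeq M_{10}$.
\end{itemize}
\end{lem}

Case (c) comprises the subfield subgroups and also the subgroups $G_2(q)$ of ${}^3D_4(q)$, which form one class \cite[Table~8.51]{BHR}.

\begin{lem}\label{D4}
If $q$ is even and $2,3\in\pi$, then $S=\POm_8^+(q)$ has no proper $\pi$-Hall subgroup.
\end{lem}

\noindent{\bfseries Proof.} Such a subgroup $H$ contains the unipotent radical $U$ of a Borel subgroup $B$. As $|S:B|=(q+1)^4(q^2+1)^2(q^4+q^2+1)$ is divisible by $3$, we have $H\not\leq B$. By the Bruhat decomposition, $H$ contains a representative $n$ of a nontrivial element of the Weyl group. Then $\langle U,U^n\rangle\leq H$ contains two opposite root subgroups. They generate $\SL_2(q)$, so $q+1$ divides $|H|$. On the other hand, $H$ lies in a maximal parabolic subgroup, whose index is $(q+1)(q^2+1)(q^3+1)$ or $(q+1)(q^2+1)^2(q^4+q^2+1)$. So $q+1$ also divides $|S:H|$, a contradiction.\qed

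\section{Proof of the Main Theorem and the Corollary}

We first see how automorphisms act on the classes of subgroups in Lemma~\ref{LSK}.

\begin{lem}\label{Invariance}
Let $S$ and $L$ be as in Lemma~{\em\ref{LSK}}, with case {\em (f)} excluded, and suppose that $|S:L|$ is a $\pi'$-number. Put $N=N_{\Aut(S)}(L)$, and let $D/S$ be the $\pi'$-Hall subgroup of $\hS/S$. Then:
\begin{itemize}
\item[{\em (i)}] $J\leq DN$;
\item[{\em (ii)}] if $S=\POm_8^+(q)$ with $q$ odd, $3\in\pi$ and $L\not\simeq\Omega_8^+(2)$, then $DN=\Aut(S)$.
\end{itemize}
\end{lem}

\noindent{\bfseries Proof.} Since $J$ and $D$ are normal in $\Aut(S)$, we may replace $L$ by an $\Aut(S)$-conjugate. Note that $DN$ contains $SN$, the stabilizer of $L^S$. We begin with (i).

{\em Case {\em (a)}, or $q$ even.} Here $L=N_S(\bR)$, where $\bR$ is closed, connected, $F$-stable and of maximal rank. It contains an $F$-stable maximal torus $\bT=g\bT_0g^{-1}$, so $\hS=S\bT^F\leq SN$. The element $n=g^{-1}F(g)$ normalizes $\bT_0$. By the Lang--Steinberg theorem in $\bT_0$, we may choose $g$ so that $n$ is any given representative of its coset modulo $\bT_0$. We take one fixed by $\sigma$. Then $y=g\sigma(g)^{-1}$ lies in $\hS$, because
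$$F(y)=gn\,\sigma(gn)^{-1}=y.$$
The group $g^{-1}\bR g$ is generated by $\bT_0$ and some root subgroups, so it is $\sigma$-stable. This says that $y\sigma(\bR)y^{-1}=\bR$. Hence $J\leq\hS\Phi\leq SN$.

{\em Case {\em (b)}.} Let $\Psi$ be the group of automorphisms of odd order of the field of scalars of $V$. Choose a basis of $V$ in which the members of $\mathcal{V}$ are coordinate subspaces and the Gram matrix of the form, if there is one, is fixed by $\Psi$. In the unitary or symplectic case we take an orthonormal or symplectic basis. In the orthogonal case we take an orthogonal basis with norms in $\{1,\nu\}$, where $\nu$ is a nonsquare of the fixed field of $\Psi$. This is possible because $|\Psi|$ is odd, so that $\nu$ remains a nonsquare in $\mathbb{F}_q$.

Acting on coordinates, $\Psi$ preserves $\mathcal{V}$ and induces a subgroup of $J\cap N$ that covers $J/(J\cap\hS)$. In the linear and unitary cases the diagonal matrices (unitary ones in the latter case) preserve $\mathcal{V}$ and cover $\hS/S$. In the other cases $J\cap\hS=S$. Thus $J\leq SN$.

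{\em Case {\em (c)}.} As $\varphi$ is central in $\Gamma$, we have $\Gamma\leq N$. This proves (i) if $\hS/S$ is a $2$-group. Now let $S$ be $\PSL_n^\varepsilon(q)$ with $n\geq3$, or $E_6^\varepsilon(q)$, or $\POm_8^+(q)$, putting $\varepsilon=1$ in the last case. We show that $\hS\leq DN$, whence $DN=\Aut(S)$.

Let $c$ be the order of $\varphi$ and write $q=q_0^c$. Then $L=S\cap\bG^{F_0}$ for a Steinberg endomorphism $F_0$ with $F_0^c=F$. There is a maximal torus $\bT$ on which $F_0$ acts as $t\mapsto t^{\varepsilon q_0}$: take $\bT_0$, twisted by the longest element of the Weyl group if $\varepsilon=-1$. The group $\bT^F$ has exponent $q-\varepsilon$.

Let $r\in\pi$, let $\lambda$ be a root of unity of order $(q-\varepsilon)_r$, and put $t=\alpha^\vee(\lambda)$ for a coroot $\alpha^\vee$ of $\bT$. Then $t\in S$, since $t$ is the image of an $F$-fixed element of the simply connected cover. By Sylow's theorem $t$ is $S$-conjugate to an element of $L$, so it is conjugate to $F_0(t)=t^{\varepsilon q_0}$. The set of eigenvalues of $t$ on the Lie algebra of $\bG$ is $\{1,\lambda^{\pm1},\lambda^{\pm2}\}$. This set is therefore invariant under the automorphism $\theta:\mu\mapsto\mu^{\varepsilon q_0}$ of $\langle\lambda\rangle$, and $\theta^c=1$.

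If $\theta$ moved $\lambda$, then $\lambda$ and $\lambda^{-1}$ would have orbits of length $c\geq3$. These orbits would be distinct, since inversion has no fixed points on them and $c$ is odd. But our set has at most five elements. So $\theta$ fixes $\lambda$, and $F_0$ fixes every $r$-element of $\bT^F$. Thus all $\pi$-elements of $\bT^F$ normalize $L$, and $\hS=S\bT^F\leq DN$.

{\em Cases {\em (d)} and {\em (e)}.} In (d) the subgroups isomorphic to $L$ form at most two $S$-classes \cite[Chapter~XII]{Dickson}, and $J/S$ fixes each of them because its order is odd. In (e) we have $J=S$. This proves (i).

For (ii) only case (b) is left. Put $u=(q^2-1)_2\geq8$. The order formulas give $|\mathrm{O}(V)|_2=8u^4$ and $|\mathrm{O}(W)\times\mathrm{O}(W^\perp)|_2\leq4u^4$ for every nondegenerate subspace $0<W<V$. The latter group covers $\mathrm{O}(V)/\Omega(V)$, so the stabilizer of $W$ has even index in $S$. The stabilizer of a decomposition into $1$-spaces has $3$-part at most $9$. For a decomposition into $4$-spaces it is at most $(q^4(q^2-1)^4)_3$. Both numbers are less than
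$$|S|_3=\bigl(q^{12}(q^2-1)^4(q^4+q^2+1)\bigr)_3.$$
So $\mathcal{V}$ consists of four isometric planes. Then $L=N_S(\bT)$, where $\bT$ is an $F$-stable maximal torus whose type is the element $1$ or $-1$ of the Weyl group. The tori of a given type form one $\hS$-class, which is an $S$-class because $\hS=S\bT^F$. Since $\Gamma$ preserves each of the types $\pm1$, we get $SN=\Aut(S)$.\qed
\medskip

\noindent{\bfseries Proof of Theorem \ref{Sylow}.} If $G\in E_\pi$, then $P$ lies in a $\pi$-Hall subgroup $K$ by Sylow's theorem. It normalizes $K\cap A$, and Lemma~\ref{Basic}(a) shows that both conditions hold.

For the converse, take a counterexample $(G,A)$ with $|A|$ minimal, and let $H$ be a $\pi$-Hall subgroup of $A$ normalized by $P$. Replacing $G$ by the preimage of a $\pi$-Hall subgroup of $G/A$ that contains $PA/A$, we may assume that $G/A$ is a $\pi$-group. By Lemma~\ref{Basic}(b) the $\pi$-Hall subgroups of $A$ are not all conjugate in $A$. So $A$ is non-abelian, and $2\in\pi$ by Lemma~\ref{Odd}.
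\smallskip

{\em Step 1. We may assume that $A=S$ is simple and $G\leq\Aut(S)$.}

If $1<B<A$ and $B\unlhd G$, then minimality applied to $(G/B,A/B)$ gives $G/B\in E_\pi$. Applied next to $(G,B)$, where $P$ normalizes $H\cap B$, it gives $G\in E_\pi$. Hence $A$ is a minimal normal subgroup, say $A=S_1\times\dots\times S_k$ with simple factors $S_i$.

Put $X=\Aut_G(S_1)$. The group $X/S_1$ is a quotient of $N_G(S_1)/A$, so it is a $\pi$-group. After conjugating $P$ and $H$ together, we may assume that $P$ contains a Sylow $2$-subgroup of $N_G(S_1)$. That subgroup normalizes $H\cap S_1$, so $(X,S_1)$ satisfies both conditions of the theorem.

Suppose that $X\in E_\pi$. By Lemma~\ref{Basic}(b), $N_G(S_1)$ fixes a class $\mathcal{K}_1$ of $\pi$-Hall subgroups of $S_1$. If $S_1^g=S_i$, then the class $\mathcal{K}_i=\mathcal{K}_1^g$ depends only on $i$. The products $K_1\times\dots\times K_k$ with $K_i\in\mathcal{K}_i$ form a $G$-invariant $A$-class of $\pi$-Hall subgroups of $A$, contrary to Lemma~\ref{Basic}(b). So $(X,S_1)$ is also a counterexample, and we take it in place of $(G,A)$.
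\smallskip

Since $G\notin E_\pi$, we have $H\ne S$. Also $G/S$ is not a $2$-group, for otherwise $HP$ would be a $\pi$-Hall subgroup of $G=SP$. Thus $S$ is of Lie type. As $HP\cap S=H$, there is a maximal subgroup $M$ of $SP$ containing $HP$. Put $L=M\cap S$. Then $1<H\leq L<S$, and the maximality of $M$ gives $N_S(L)=L$.

Lemma~\ref{LSK} applies to $M$. In case (f) we have $\Out(S)\simeq\Sym_3$ and $|S:L|=175$, so $3\in\pi$ and $5\notin\pi$. Then $H$ has index $5$ in $M_{10}=\Alt_6.2$, which is impossible. So Lemma~\ref{Invariance} applies. Let $D$ and $N$ be as defined there, and note that $P\leq N$.
\smallskip

{\em Step 2. $G\not\leq DN$.}

Suppose that $G\leq DN$, and put $Y=GD\cap N$. Then $GD=DY$, so $|GD:Y|$ divides the $\pi'$-number $|D:L|$. Since $|D:S|$ is odd, $P$ is a Sylow $2$-subgroup of $GD$ and hence of $Y$. It normalizes the $\pi$-Hall subgroup $H$ of $L$. Moreover $L=Y\cap S$, so $Y/L$ is solvable and lies in $E_\pi$. As $|L|<|S|$, minimality shows that $Y$ has a $\pi$-Hall subgroup $K$, and $K$ is then a $\pi$-Hall subgroup of $GD$. Both $KS/S$ and $G/S$ are $\pi$-Hall subgroups of the solvable group $GD/S$. So a conjugate of $K$ lies in $G$, a contradiction.
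\smallskip

{\em Step 3. The case of triality.}

By Lemma~\ref{Invariance}(i) we have $JP\leq DN$. So $G\not\leq JP$ by Step~2, that is, $GJ/J$ is not a $2$-group. By \eqref{Index}, $S=\POm_8^+(q)$ and $3\in\pi$. Lemma~\ref{D4} shows that $q$ is odd. Now Lemma~\ref{Invariance}(ii) and Step~2 leave only $L\simeq\Omega_8^+(2)$, with $q$ prime. Applying Lemma~\ref{D4} to $L$, we find that $H=L$.

The $\Aut(S)$-conjugates of $L$ form exactly four $S$-classes \cite[Table~8.50]{BHR}, and all four consist of $\pi$-Hall subgroups of $S$. Since $P$ fixes $L^S$, the $G$-orbit of this class has length $1$ or $3$. In either case $G$ fixes one of the four classes. Then $G\in E_\pi$ by Lemma~\ref{Basic}(b), a final contradiction.\qed
\medskip

\noindent{\bfseries Proof of Theorem \ref{Main}.} Put $S=G_i/G_{i-1}$ and $X=\Aut_G(S)$. If $S$ has prime order, then $X$ is abelian and lies in $E_\pi$. Otherwise $S\unlhd X$, and $X/S\in E_\pi$ because it is solvable. Let $Q$ be a $\tau$-Hall subgroup of $N_G(G_i/G_{i-1})$. By Sylow's theorem $Q$ lies in a $\pi$-Hall subgroup $K$ of $G$. The image of $Q$ in $X$ is a $\tau$-Hall subgroup of $X$. It normalizes $(K\cap G_i)G_{i-1}/G_{i-1}$, which is a $\pi$-Hall subgroup of $S$ by repeated use of Lemma~\ref{Basic}(a). Theorem~\ref{Sylow} gives $X\in E_\pi$.\qed
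\medskip

\noindent{\bfseries Proof of Corollary \ref{Cor}.} The class $E_\pi$ is closed under quotients by Lemma~\ref{Basic}(a). Let $A,B\unlhd G$ satisfy $A\cap B=1$ and $G/A,G/B\in E_\pi$, and let $P$ be a $\tau$-Hall subgroup of $G$. By Theorem~\ref{Sylow} for $G/B$, the group $P$ normalizes a $\pi$-Hall subgroup of $AB/B$. As $AB/B$ is $G$-isomorphic to $A$, the same theorem gives $G\in E_\pi$.

Now let $G\in E_\pi$, and let $M/A$ be a $\pi$-Hall subgroup of $G/A$. Then $M$ contains a $\tau$-Hall subgroup of $G$, and this normalizes a $\pi$-Hall subgroup of $A$. By Theorem~\ref{Sylow}, $M$ has a $\pi$-Hall subgroup $K$. It is a $\pi$-Hall subgroup of $G$, and $KA=M$.\qed

\begin{thebibliography}{99}

\bibitem{BHR} J.~N.~Bray, D.~F.~Holt, C.~M.~Roney-Dougal, {\em The maximal subgroups of the low-dimensional finite classical groups}, London Math. Soc. Lecture Note Ser. 407, Cambridge Univ. Press, 2013.

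\bibitem{Dickson} L.~E.~Dickson, {\em Linear groups with an exposition of the Galois field theory}, Teubner, Leipzig, 1901.

\bibitem{GLS} D.~Gorenstein, R.~Lyons, R.~Solomon, {\em The classification of the finite simple groups, Number~3}, Amer. Math. Soc., Providence, 1998.

\bibitem{GrossEx} F.~Gross, On the existence of Hall subgroups, {\em J. Algebra} {\bf 98} (1986), 1--13.

\bibitem{GrossConj} F.~Gross, Conjugacy of odd order Hall subgroups, {\em Bull. London Math. Soc.} {\bf 19} (1987), 311--319.

\bibitem{Hall} P.~Hall, Theorems like Sylow's, {\em Proc. London Math. Soc.} (3) {\bf 6} (1956), 286--304.

\bibitem{Kantor} W.~M.~Kantor, Primitive permutation groups of odd degree, and an application to finite projective planes, {\em J. Algebra} {\bf 106} (1987), 15--45.

\bibitem{LS} M.~W.~Liebeck, J.~Saxl, The primitive permutation groups of odd degree, {\em J. London Math. Soc.} (2) {\bf 31} (1985), 250--264.

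\bibitem{RVContemp} D.~O.~Revin, E.~P.~Vdovin, Hall subgroups of finite groups, {\em Contemp. Math.} {\bf 402} (2006), 229--263.

\bibitem{RVNumber} D.~O.~Revin, E.~P.~Vdovin, On the number of classes of conjugate Hall subgroups in finite simple groups, {\em J. Algebra} {\bf 324} (2010), 3614--3652; arXiv:0912.1922.

\bibitem{RVCrit} D.~O.~Revin, E.~P.~Vdovin, An existence criterion for Hall subgroups of finite groups, {\em J. Group Theory} {\bf 14} (2011), 93--101; arXiv:0803.3868.

\bibitem{RVFrattini} D.~O.~Revin, E.~P.~Vdovin, Frattini argument for Hall subgroups, {\em J. Algebra} {\bf 414} (2014), 95--104; arXiv:1401.7719.

\end{thebibliography}

\end{document}
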